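\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Cu}{\mathcal{C}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title{Curvature flow in a Kraichnan velocity field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study closed plane curves that move by curvature and are transported by an incompressible Gaussian velocity field, white in time and only $\alpha$-H\"older in space. Such a field need not generate a flow of maps, and It\^o's formula for the length has an infinite correction term. For every $\alpha>0$ we prove that the motion is nevertheless globally well posed and that the interface stays sharp: all moments of its length are bounded in terms of the H\"older norm of the noise. The solution is the limit of its smooth approximations and of randomly stirred Allen--Cahn equations. The main tool is a smoothing inequality for curve shortening flow in Hofer's metric.
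\end{abstract}
\maketitle

\section{Introduction}

The stochastic Allen--Cahn equation
\begin{equation}\label{sac}
du_\eps+\nabla u_\eps\cdot X(x,\circ dt)=\Big(\Delta u_\eps-\frac1{\eps^2}F'(u_\eps)\Big)dt,
\qquad F(u)=\tfrac14(1-u^2)^2,
\end{equation}
describes two phases that compete under surface tension while a velocity field $X$, white in time, stirs them. As $\eps\to0$ the interface is expected to move by
\begin{equation}\label{smcf}
V\,dt=-\kappa\,dt+\nu\cdot X(x,\circ dt),
\end{equation}
where $V$, $\kappa$ and $\nu$ are its normal velocity, mean curvature and outer normal. R\"oger and Weber \cite{RW} introduced \eqref{sac} as an approach to \eqref{smcf}. For spatially smooth $X$ they bounded the diffuse surface area uniformly in $\eps$ and showed that limit points are phase indicator functions of bounded variation. They point out that a solution theory for \eqref{smcf} is missing, and that the limit of Yip's time-discrete scheme \cite{Yip} is not identified either.

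Our goal is to provide such a theory in the plane, for velocity fields as rough as those of turbulence. We assume only that $X$ is divergence free and $\alpha$-H\"older in space for some $\alpha>0$. This includes Kraichnan's model \cite{Kr} with any exponent. Under parabolic rescaling to length $\delta$, the field is a random translation plus a remainder of size $\delta^\alpha$. So $\alpha>0$ is the whole subcritical range.

In this range it is not clear that there is an interface at all. Without the curvature term, Kraichnan's field mixes the two phases, and an indicator function does not remain one. The energy method cannot show that curvature prevents this, because the It\^o correction in the evolution of the length is quadratic in $DX$ and hence infinite.

Our main result is that curvature does prevent it, for every $\alpha>0$. For each smooth Jordan curve, \eqref{smcf} has a unique global solution, which depends H\"older continuously on the noise coefficients. At all times the enclosed phase is a set of finite perimeter. The perimeter has moments of all orders, controlled by the H\"older norm of the noise alone. The area decreases at the exact rate $2\pi$.

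The idea is to measure the distance between two curves by Hofer's metric, which records how much area must be pushed along one curve to reach the other. Neither curve shortening nor incompressible transport increases this distance. During a time $\delta^2$, the eddies of size $\delta$ displace an area of order $\delta^{2+\alpha}$. They thus contribute $\delta^\alpha$ per unit time, which is summable over dyadic scales. This gives a limit in an abstract completion. Hofer's metric is too weak to see the length, however, and the sharpness of the interface needs a second ingredient. It is the inequality
\begin{equation}\label{key}
L(S_h\Omega')\le\Big(1-\frac{d(\Omega,\Omega')^2}{2h^2}\Big)^{-1}L(\Omega),
\end{equation}
where $L$ is the boundary length, $d$ is Hofer's distance and $S_h$ is curve shortening flow for a time $h>d(\Omega,\Omega')/\sqrt2$. Applied once on every scale, \eqref{key} replaces It\^o's formula.

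The results have limits. They concern incompressible fields in two dimensions. We do not prove that the limiting curve stays embedded. And we derive it from the Allen--Cahn equation only for a time-discrete noise whose correlation length tends to zero logarithmically in $\eps$.

Section \ref{sec:back} reviews earlier work. Section \ref{sec:ass} contains the assumptions and the notion of solution, and Section \ref{sec:res} the results. The deterministic estimates, including \eqref{key}, are proved in Section \ref{sec:hofer}. Existence and uniqueness follow in Section \ref{sec:ex}, the length bounds in Section \ref{sec:len}, and the sharp interface limit in Section \ref{sec:ac}.

\section{Background}\label{sec:back}

\subsection{Stochastic perturbations of mean curvature flow}
For spatially constant noise, the motion and its derivation from the Allen--Cahn equation were studied in \cite{Fu,LS,We}. There are global results for graphs under several kinds of noise; see \cite{EvR,DHR,WZ}. For closed hypersurfaces and space-dependent noise, Xu and Zhou \cite{XZ} recently constructed solutions for short times, with smooth coefficients, and proved a sharp interface limit with a time-mollified noise. The bounds of \cite{RW,Yip} hold for all times but require differentiable velocity fields. For deterministic transport, weak solutions exist for drifts in Sobolev spaces \cite{TT}, and in the plane down to a critical Sobolev space \cite{LT}. We know of no earlier result on \eqref{smcf} for closed curves with a white-in-time field that is not Lipschitz in space.

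\subsection{Rough transport noise}
Le Jan and Raimond \cite{LR} showed that the incompressible Kraichnan field with $\alpha<1$ generates a flow of Markov kernels and not of maps. A passive scalar transported by it keeps its integral but loses $L^2$-norm, even without molecular diffusion. See \cite{Ro,DGP} for this \emph{anomalous dissipation} on the torus and for general initial data. Theorem \ref{thm:main} shows that the curvature term removes this effect for a phase indicator function.

\subsection{Hofer's metric and curve shortening}
The metric was introduced by Hofer \cite{Ho} for Hamiltonian diffeomorphisms and studied by Chekanov \cite{Ch} for Lagrangian submanifolds. Completions of such metrics appear in \cite{Hum}. That Lagrangian angles and potentials solve heat equations along the flow is a basic fact of Lagrangian mean curvature flow \cite{TY,Ne}, and Lemma \ref{lem:heat} is an instance of it. The closest predecessor of \eqref{key} that we know is the delayed regularity theory of Sobnack and Topping \cite{ST}. They show that a graph enclosing area $A$ with the axis becomes regular after time $A/\pi$, and they too work with the accumulated area. Our proof of \eqref{key} is different and needs no graph structure.

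Two further ideas are borrowed from rough path theory. Solutions are defined by a local expansion, as in Davie \cite{Da}. Moments are obtained by counting intervals on which the noise is small, in the spirit of \cite{CLL}.

\section{Assumptions and stochastic flows}\label{sec:ass}

\subsection{Notation and assumptions}
Let $0<\alpha<1$. Let $\psi=(\psi_k)_{k\ge1}:\R^2\to\ell^2$ be $\Z^2$-periodic with
\begin{equation}\label{ass}
\|\psi\|_{C^{1,\alpha}(\R^2;\ell^2)}\le K .
\end{equation}
With independent Brownian motions $B_k$ and $\nabla^\perp=(-\partial_2,\partial_1)$ we set
\[
X(x,t)=\sum_k\nabla^\perp\psi_k(x)B_k(t).
\]
No homogeneity, isotropy or smallness is assumed. Kraichnan's model is the family $|k|^{-2-\alpha}\cos(2\pi k\cdot x)$, $|k|^{-2-\alpha}\sin(2\pi k\cdot x)$, $k\in\Z^2\setminus\{0\}$. Other periods, and any positive coefficient in front of $\kappa$, reduce to this setting by scaling.

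We fix an integer time horizon $T$ and an exponent $\beta\in(0,\alpha)$. Constants $C$ may depend on $\alpha,\beta,K,T$, on the mollifier chosen below, and on moment exponents. The norm $\|\cdot\|$ is the supremum norm in $x$, with the operator norm on matrices and the $\ell^2$-norm in $k$.

Let $\Cu$ consist of the empty set and all bounded domains $\Omega\subset\R^2$ whose boundary is a smooth Jordan curve. We parametrize $\partial\Omega$ counterclockwise by $c(\xi)$, $\xi\in S^1$, and write $\ell$ for arclength. The tangent is $\tau=(\cos\theta,\sin\theta)$, the outer normal is $\nu=(\sin\theta,-\cos\theta)$, and $\kappa=\theta_\ell$. With $a\times b=a_1b_2-a_2b_1$ we have $a\times\tau=a\cdot\nu$. Besides the length $L(\Omega)$ of $\partial\Omega$ we use the \emph{entropy} \cite{CM}
\[
\lambda(\Omega)=\sup_{y\in\R^2,\,r>0}\oint_{\partial\Omega}\rho_{y,r}\,d\ell,
\qquad \rho_{y,r}(x)=(4\pi r)^{-1/2}e^{-|x-y|^2/4r}.
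\]
It controls density ratios: the length of $\partial\Omega$ in a disc of radius $r$ is at most $5r\lambda(\Omega)$.

By the theorems of Gage--Hamilton and Grayson \cite{GH,Gr}, the solution of $c_t=-\kappa\nu$ starting from $\partial\Omega$ is smooth and embedded for $t<|\Omega|/2\pi$. It depends smoothly on the initial curve. We denote the enclosed domain by $S_t\Omega$, and set $S_t\Omega=\emptyset$ afterwards. The maps $S_t$ preserve inclusion, and $|S_t\Omega|=(|\Omega|-2\pi t)_+$. Moreover $L$ and $\lambda$ are nonincreasing along $S_t$.

\subsection{Hofer's metric}
A \emph{path} is a family of parametrized smooth Jordan curves $c(\sigma,\cdot)$ that all enclose the same area. We require it to be piecewise $C^1$ in $\sigma$ with values in $C^\infty(S^1;\R^2)$. Since the area is constant, there is a function $f(\sigma,\cdot)$ on $S^1$, piecewise continuous in $\sigma$, with
\[
c_\sigma\times c_\xi=f_\xi .
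\]
Equivalently, the normal velocity of the path is $f_\ell$. We call $f$ a \emph{potential} and set
\[
d(\Omega,\Omega')=\inf\int\max_\xi|f(\sigma,\xi)|\,d\sigma\in[0,\infty].
\]
The infimum runs over all paths from $\partial\Omega$ to $\partial\Omega'$ and all their potentials, and $d(\emptyset,\emptyset)=0$. If $\eta>d(\Omega,\Omega')$, a reparametrization gives a path on $[0,1]$ with $|f|\le\eta$. We will prove in Proposition \ref{prop:L1} that
\begin{equation}\label{L1}
|\Omega\triangle\Omega'|\le3\big(L(\Omega)+L(\Omega')\big)\sqrt{d(\Omega,\Omega')}.
\end{equation}
So $d$ is a metric, possibly taking the value $\infty$. Let $\overline\Cu$ be the completion. Suppose $\Gamma\in\overline\Cu$ is the limit of a sequence in $\Cu$ with bounded lengths. By \eqref{L1} the indicator functions converge in $L^1$ to that of a set, which does not depend on the sequence. We call this set the \emph{phase} of $\Gamma$.

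A smooth diffeomorphism $\varphi$ of $\R^2$ with $\det D\varphi=1$ preserves $\times$, so it is an isometry for $d$. By Lemma \ref{lem:heat} below, $S_t$ is nonexpanding. Both maps therefore extend to $\overline\Cu$.

\subsection{Stochastic flows and solutions}
Fix an even mollifier $\zeta\in C_c^\infty(\R^2)$ with integral one, and put $\psi^N=4^N\zeta(2^N\cdot)*\psi$ and $h_N=4^{-N}$. Let $\varphi^N_{s,t}$ be the Stratonovich flow of
\[
d\varphi=\sum_k\nabla^\perp\psi^N_k(\varphi)\circ dB_k .
\]
We use the following facts from \cite[Chapter 4]{Ku}. A Stratonovich equation whose coefficients are bounded with all derivatives generates a flow of smooth diffeomorphisms. The flow and its spatial derivatives are jointly continuous in $(s,t,x)$, and the derivatives solve the differentiated equations. If the fields are divergence free, the Jacobian determinant is one.

Set
\[
\Phi^N_{s,t}=\varphi^N_{s,t}\circ S_{t-s}.
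\]
Cut $[s,t]$ at the points of $h_N\Z$, and let $U^N_{s,t}$ be the composition of the maps $\Phi^N$ over the resulting pieces. Then $\Omega^N_t=U^N_{0,t}\Omega$ is Yip's scheme, with exact curvature flow in place of his minimization step. It consists of smooth domains.

\begin{definition}\label{def:sol}
For a given sample of the noise, $\Gamma:[0,T]\to\overline\Cu$ is a \emph{solution} of \eqref{smcf} if
\[
\sup_{0\le t-s\le h_N}d\big(\Gamma_t,\Phi^N_{s,t}\Gamma_s\big)=o(h_N)\qquad\text{as }N\to\infty .
\]
\end{definition}

In words: during a short time $h$, the curve is moved by its curvature and by the eddies larger than $\sqrt h$, up to an error $o(h)$.

If $\psi$ is smooth, it has a flow $\varphi_{s,t}$ of its own. A \emph{classical solution} is then a family of curves $\varphi_{0,t}\circ e(t,\cdot)$, where $e$ is a family of smooth Jordan curves, $C^1$ in $t$ with values in $C^\infty$, such that $D\varphi_{0,t}\,e_t$ has normal component $-\kappa$ along $\varphi_{0,t}\circ e$. By the It\^o--Wentzell formula this is \eqref{smcf}.

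\section{Results}\label{sec:res}

Throughout we assume \eqref{ass}. The first theorem concerns well-posedness.

\begin{theorem}\label{thm:ex}
Almost surely, for every $\Omega\in\Cu$ there is exactly one solution $\Gamma$ with $\Gamma_0=\Omega$. It is given by $\Gamma_t=U_{0,t}\Omega$. The maps $U_{s,t}$ are nonexpanding on $\overline\Cu$, depend only on the increments of the noise in $[s,t]$, and satisfy $U_{u,t}U_{s,u}=U_{s,t}$. There is a random integer $N_0$, independent of $\Omega$, with $\Prob[N_0>n]\le C_q2^{-qn}$ for every $q$, such that
\begin{equation}\label{rate}
\sup_{t\le T}d(\Omega^N_t,\Gamma_t)\le C2^{-N\beta}\qquad\text{for }N\ge N_0 .
\end{equation}
The solution does not depend on the mollifier. If $\psi$ is smooth, it agrees with any classical solution for as long as the latter exists.
\end{theorem}

The main result says that this solution is a sharp interface. It gives for \eqref{smcf} the analogue of the area bound of \cite{RW}, with no derivative of the velocity field in the constants.

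\begin{theorem}\label{thm:main}
There is a random variable $\Lambda$, independent of the initial domain, with $\Ex\Lambda^p\le C_p$ for all $p<\infty$, such that (1)--(3) hold almost surely for all $\Omega\in\Cu$.
\begin{enumerate}
\item Sharp interface: $\Gamma_t$ has a phase $\Omega_t$ for every $t$. The process $\one_{\Omega_t}$ is adapted and belongs to $C([0,T];L^1(\R^2))$, and
\[
\sup_{t\le T}|\Omega^N_t\triangle\Omega_t|\le C\Lambda L(\Omega)2^{-N\beta/2}\qquad\text{for }N\ge N_0 .
\]
For $t<|\Omega|/2\pi$, the function $\one_{\Omega_t}$ is almost everywhere the winding number of one closed Lipschitz curve.
\item Perimeter and density bounds: for all $t\le T$ and all open discs $B_r(x)$,
\[
|D\one_{\Omega_t}|(\R^2)\le\Lambda L(\Omega),\qquad
|D\one_{\Omega_t}|(B_r(x))\le5\Lambda\lambda(\Omega)\,r .
\]
\item Area and comparison: $|\Omega_t|=(|\Omega|-2\pi t)_+$. If $\Omega\subset\Omega'$, then $\Omega_t\subset\Omega'_t$ up to a null set.
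\item Stability in the noise: let $\tilde\psi$ also satisfy \eqref{ass}, and let $\tilde\Omega_t$ be the phase it produces from $\Omega$ with the same Brownian motions. Then
\[
\Ex\Big[\sup_{t\le T}|\Omega_t\triangle\tilde\Omega_t|\Big]\le C\big(L(\Omega)+|\Omega|\big)\|\psi-\tilde\psi\|^{\beta/6}.
\]
\end{enumerate}
\end{theorem}

By (4), all mollifications and Fourier truncations of Kraichnan's field lead to the same limit, and no renormalization is needed.

\begin{remark}
We do not exclude that two arcs of the limiting curve touch. At such a time $\Gamma_t$ may carry more information than the set $\Omega_t$. This is why the flow property is stated on $\overline\Cu$.
\end{remark}

Finally we return to \eqref{sac}. Let $\mathcal A^\eps_t$ be the semigroup of the deterministic Allen--Cahn equation on $\R^2$. We discretize \eqref{sac} by alternating it with the stochastic flow:
\begin{equation}\label{kick}
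u_\eps(t)=\big(\mathcal A^\eps_{t-t_k}u_\eps(t_k)\big)\circ(\varphi^N_{t_k,t})^{-1},
\qquad t_k=kh_N\le t\le t_{k+1}.
\end{equation}
The initial data $u_\eps(0):\R^2\to[-1,1]$ are continuous. For every $r>0$ we assume that, once $\eps$ is small, $|u_\eps(0)-(2\one_\Omega-1)|\le\eps^2$ at all points at distance at least $r$ from $\partial\Omega$. The usual optimal profile has this property.

\begin{theorem}\label{thm:ac}
Let $N=N(\eps)\to\infty$ with $4^{N(\eps)}=O(|\log\eps|)$. Then almost surely, as $\eps\to0$,
\[
u_\eps\to2\one_{\Omega_t}-1\qquad\text{in }C([0,T];L^1_{\rm loc}(\R^2)).
\]
\end{theorem}

\section{Curve shortening flow in Hofer's metric}\label{sec:hofer}

This section is deterministic. Let $c(\sigma,t,\xi)$ be a family of solutions of $c_t=-\kappa\nu$ depending on a parameter $\sigma$. A dot denotes a derivative $a\partial_\sigma+b\partial_t$ with constant $a,b$.

\begin{lemma}\label{lem:heat}
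Fix $\sigma$ and suppose that $\dot c\times c_\xi=\partial_\xi f_0$ at $t=0$. Then $\dot c\times c_\xi=f_\xi$ for all $t$, where
\begin{equation}\label{heat}
f_t=f_{\ell\ell},\qquad f|_{t=0}=f_0 .
\end{equation}
In particular $|f|\le\max|f_0|$, and $d(S_t\Omega,S_t\Omega')\le d(\Omega,\Omega')$.
\end{lemma}

\begin{proof}
Write $\dot c=v\nu+w\tau$. Then
\[
c_t\times c_\xi=-\theta_\xi,\qquad \dot c\times c_t=w\kappa,\qquad
-\dot\theta=\nu\cdot\partial_\ell\dot c=v_\ell-w\kappa .
\]
By the product rule,
\[
\partial_t(\dot c\times c_\xi)=(c_t\times c_\xi)^{\textstyle\cdot}+\partial_\xi(\dot c\times c_t)
=\partial_\xi(-\dot\theta+w\kappa)=\partial_\xi v_\ell .
\]
Hence $f=f_0+\int_0^tv_\ell\,dt'$ satisfies $f_\xi=\dot c\times c_\xi$, that is, $f_\ell=v$. This gives \eqref{heat}, and the bound on $f$ is the maximum principle.

All curves of a path enclose the same area, so they vanish at the same time. Before that time, $S_t$ maps the path to a path, and the maximum of the potential does not increase. From that time on both domains are empty.
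\end{proof}

The next lemma shows that an error in the angle $\theta$ enters only through its supremum norm. No derivative of the error is needed.

\begin{lemma}\label{lem:comm}
Let $e(r,\cdot)$, $0\le r\le h$, be a $C^1$ family of smooth Jordan curves bounding domains $E_r$, with tangent angle $\theta$. Suppose that
\[
e_r\times e_\xi=-\partial_\xi(\theta+k)
\]
for a continuous function $k$ on $[0,h]\times S^1$ with $|k|\le\eta$. Then $d(E_h,S_hE_0)\le\eta h$.

In particular, if $\det D\varphi=1$ and $\|D\varphi-\Id\|\le m<1$, then
\begin{equation}\label{comm}
d(\varphi S_h\Omega,S_h\varphi\Omega)\le2mh\qquad\text{for all }\Omega\in\Cu .
\end{equation}
\end{lemma}

\begin{proof}
The area of $E_r$ decreases at rate $2\pi$. Let $c(r,t,\cdot)$ be the curve shortening flow starting from $e(r,\cdot)$. Then $r\mapsto c(r,h-r,\cdot)$ is a path from $S_hE_0$ to $E_h$, with velocity $\dot c=c_r-c_t$. At $t=0$ we have $\dot c\times c_\xi=-k_\xi$. By Lemma \ref{lem:heat} the path has a potential bounded by $\eta$.

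For \eqref{comm} we may assume $h<|\Omega|/2\pi$. Take $E_r=\varphi S_r\Omega$. Since $\varphi$ preserves $\times$, the hypothesis holds with $-k$ equal to the angle by which $D\varphi$ turns the tangent of $\partial S_r\Omega$. This angle is at most $\arcsin m\le2m$.
\end{proof}

We now prove the smoothing inequality \eqref{key}, together with its analogue for the entropy.

\begin{proposition}\label{prop:key}
Let $\En=L$ or $\En=\lambda$. If $d(\Omega,\Omega')\le\eta<\sqrt2\,h$, then
\[
\En(S_h\Omega')\le\Big(1-\frac{\eta^2}{2h^2}\Big)^{-1}\En(\Omega).
\]
\end{proposition}

\begin{proof}
We may assume $h<|\Omega|/2\pi$. By continuity in $\eta$ we may also assume that a path on $[0,1]$ from $\Omega$ to $\Omega'$ has a potential bounded by $\eta$. Let every curve of the path flow for $0\le t\le h$. By Lemma \ref{lem:heat} the potentials solve \eqref{heat} and $|f|\le\eta$.

Take the weight $\rho\equiv1$ if $\En=L$. If $\En=\lambda$, take $\rho=\rho_{y,r+h-t}$ with arbitrary $y$ and $r>0$. Put $H=\kappa+\nu\cdot\nabla\log\rho$ and
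\[
P(\sigma,t)=\oint\rho\,d\ell,\qquad Q(\sigma,t)=\oint f^2\rho\,d\ell,
\qquad\text{so that }0\le Q\le\eta^2P .
\]
For a smooth function $g$ along the flow we have
\[
\partial_t\oint g\rho\,d\ell=\oint(g_t-g_{\ell\ell})\rho\,d\ell-\oint gH^2\rho\,d\ell .
\]
For $\rho\equiv1$ this follows from $\partial_t\,d\ell=-\kappa^2d\ell$. For the Gaussian weight it is Huisken's monotonicity formula \cite{Hui} in its weighted form \cite[Chapter 4]{Ec}. We use it with $g=1$ and $g=f^2$, and add the first variation formula in $\sigma$:
\begin{equation}\label{three}
P_t=-\oint H^2\rho\,d\ell,\qquad Q_t\le-2\oint f_\ell^2\rho\,d\ell,\qquad P_\sigma=\oint Hf_\ell\,\rho\,d\ell .
\end{equation}
Since $Hf_\ell\le\frac h2H^2+\frac1{2h}f_\ell^2$, we obtain
\[
P_\sigma+J_t\le0,\qquad\text{where}\quad
J=\frac h2P+\frac{Q}{4h}\quad\text{satisfies}\quad
\frac h2P\le J\le\Big(\frac h2+\frac{\eta^2}{4h}\Big)P .
\]
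Thus $P$ is a subsolution of a conservation law in which $\sigma$ plays the role of time, and the speed of propagation is bounded from both sides. We integrate between the two lines
\[
a(\sigma)=\Big(\frac h2+\frac{\eta^2}{4h}\Big)\sigma,\qquad b(\sigma)=\frac h2(1+\sigma),
\]
which satisfy $0\le a<b\le h$ on $[0,1]$. Then
\[
\frac{d}{d\sigma}\int_{a}^{b}P\,dt\le(J-a'P)\big|_{t=a}-(J-b'P)\big|_{t=b}\le0 .
\]
Because $P$ is nonincreasing in $t$, it follows that
\[
\frac h2\Big(1-\frac{\eta^2}{2h^2}\Big)P(1,h)\le\int_{a(1)}^{h}P(1,t)\,dt\le\int_0^{h/2}P(0,t)\,dt\le\frac h2P(0,0).
\]
This is the claim for $L$. For $\lambda$ take the supremum over $y$ and $r$.
\end{proof}

\begin{proposition}\label{prop:L1}
The inequality \eqref{L1} holds for all $\Omega,\Omega'\in\Cu$.
\end{proposition}

\begin{proof}
Write $L=L(\Omega)$ and $L'=L(\Omega')$. We use \eqref{three} with $\rho\equiv1$, and read all integrals over curves as zero after extinction. By the Cauchy--Schwarz inequality,
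\begin{equation}\label{short}
|S_t\Omega\triangle\Omega|\le\int_0^t\oint|\kappa|\,d\ell\,dt'\le L\sqrt t .
\end{equation}
Let $\eta>d(\Omega,\Omega')$ and let a path with $|f|\le\eta$ flow as before. By Proposition \ref{prop:key}, $P(\sigma,t)\le2L$ for all $\sigma$ and all $t\ge\eta$. Therefore
\[
\int_\eta^{2\eta}\oint f_\ell^2\,d\ell\,dt\le\tfrac12Q(\sigma,\eta)\le\eta^2L,
\qquad\text{and so}\qquad
\frac1\eta\int_\eta^{2\eta}\oint|f_\ell|\,d\ell\,dt\le L\sqrt{2\eta}.
\]
Since $f_\ell$ is the normal velocity in $\sigma$, we have $|S_t\Omega\triangle S_t\Omega'|\le\int_0^1\oint|f_\ell|\,d\ell\,d\sigma$. Hence this quantity is at most $L\sqrt{2\eta}$ for some $t\in[\eta,2\eta]$. With \eqref{short} for both domains we get $|\Omega\triangle\Omega'|\le(2L+L')\sqrt{2\eta}$.
\end{proof}

We also need the effect of a diffeomorphism on $L$ and $\lambda$. If $\det D\varphi=1$, then $\varphi$ and $\varphi^{-1}$ have the same Lipschitz constant $M=\|D\varphi\|\ge1$. So $\varphi$ stretches length by at most $M$, and $\rho_{\varphi(y),r}\circ\varphi\le M\rho_{y,M^2r}$. Consequently
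\begin{equation}\label{distort}
\En(\varphi\Omega)\le\|D\varphi\|^2\,\En(\Omega)\qquad\text{for }\En=L\text{ and }\En=\lambda .
\end{equation}

\section{Existence and Uniqueness}\label{sec:ex}

We first estimate the stochastic flows on a single scale. Let $\psi^{(0)},\psi^{(1)}:\R^2\to\ell^2$ be smooth and periodic. Put $\chi=\psi^{(1)}-\psi^{(0)}$ and $\psi^{(\sigma)}=\psi^{(0)}+\sigma\chi$, and let $\varphi^{(\sigma)}_{s,t}$ be the corresponding flows. Define
\[
g^{(\sigma)}_{s,t}(x)=\sum_k\int_s^t\chi_k\big(\varphi^{(\sigma)}_{s,r}(x)\big)\circ dB_k(r),
\qquad G_{s,t}=\int_0^1\|g^{(\sigma)}_{s,t}\|\,d\sigma .
\]
The triple $(\varphi,\sigma,g)$ solves an equation with smooth coefficients, which we may cut off outside $0\le\sigma\le1$. So $\varphi$ and $g$ have versions that are smooth in $(x,\sigma)$, with derivatives continuous in $(s,t,x,\sigma)$.

\begin{lemma}\label{lem:flow}
Almost surely, $d(\varphi^{(0)}_{s,t}\Omega,\varphi^{(1)}_{s,t}\Omega)\le G_{s,t}$ for all $s\le t$ and all $\Omega\in\Cu$.

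Let moreover $\delta=2^{-N}$, and suppose that for $i=0,1$
\begin{equation}\label{hyp}
\begin{gathered}
\|\nabla\psi^{(i)}\|\le K',\qquad \|\nabla^j\psi^{(i)}\|\le K'\delta^{1+\alpha-j}\quad(j=2,3,4),\\
\|\nabla^j\chi\|\le\mu\,\delta^{1-j}\quad(j=0,1,2).
\end{gathered}
\end{equation}
Then for every $p>2$, every $\sigma\in[0,1]$ and every interval $J$ of length at most $2\delta^2$,
\[
\Ex\sup_{s\le t\text{ in }J}\|D\varphi^{(\sigma)}_{s,t}-\Id\|^p\le C\delta^{\alpha p-2},
\qquad
\Ex\sup_{s\le t\text{ in }J}G_{s,t}^p\le C(\mu\delta^2)^p\delta^{-2},
\]
where $C=C(p,K')$.
\end{lemma}

\begin{proof}
Drop the index $\sigma$, and let $A_t=D\varphi_{s,t}$. The derivative $\partial_\sigma\varphi_{s,t}$ solves the same linear equation as $A_t$, with zero initial value and the source $\sum_k\nabla^\perp\chi_k(\varphi_{s,t})\circ dB_k$. Since $\det A_r=1$, we have $A_r^{-1}\nabla^\perp\chi_k(\varphi_{s,r})=\nabla^\perp(\chi_k\circ\varphi_{s,r})$. Variation of constants thus gives
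\[
\partial_\sigma\varphi_{s,t}=A_t\nabla^\perp g_{s,t}.
\]
By continuity this holds almost surely for all values of the parameters at once. If $c$ parametrizes $\partial\Omega$, then
\[
\partial_\sigma(\varphi_{s,t}\circ c)\times\partial_\xi(\varphi_{s,t}\circ c)
=\nabla^\perp g_{s,t}(c)\times c_\xi=-\partial_\xi(g_{s,t}\circ c).
\]
So $-g_{s,t}\circ c$ is a potential of the path $\sigma\mapsto\varphi^{(\sigma)}_{s,t}\Omega$. This proves the first claim.

For the moment bounds, let first $s=a$ be the left end point of $J$. Rescale space by $\delta$ and time by $\delta^2$. The rescaled flow $\hat\varphi$ runs for a time at most $2$ and is driven by the fields $Y_k(y)=(\nabla^\perp\psi^{(\sigma)}_k)(\delta y)$. By \eqref{hyp}, $\|Y\|\le K'$ and $\|\nabla^jY\|\le K'\delta^\alpha$ for $j=1,2,3$. The first two derivatives of the It\^o drift $\frac12\sum_kDY_k\,Y_k$ are therefore bounded by $C\delta^\alpha$.

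Now $D\hat\varphi$ and $D^2\hat\varphi$ solve linear It\^o equations whose coefficients are of size $\delta^\alpha$. The second one has zero initial value and a source bounded by $C\delta^\alpha|D\hat\varphi|^2$. The Burkholder--Davis--Gundy and Gronwall inequalities give, for each $y$,
\[
\Ex\sup_t\big(|D\hat\varphi_t(y)-\Id|^p+|D^2\hat\varphi_t(y)|^p\big)\le C\delta^{\alpha p}.
\]
In the rescaled variables, $\hat g=\delta^{-2}g$ is the Stratonovich integral of $\hat\chi(y)=\delta^{-1}\chi(\delta y)$ along $\hat\varphi$. The function $\hat\chi$ and its first two derivatives are bounded by $\mu$, and the It\^o correction is $\frac12\sum_kY_k\cdot\nabla\hat\chi_k$. The same inequalities give
\[
\Ex\sup_t\big(|\hat g_t(y)|^p+|\nabla\hat g_t(y)|^p\big)\le C\mu^p .
\]
Both $D\hat\varphi$ and $\hat g$ are periodic, and a period cell consists of $\delta^{-2}$ unit squares. We apply the embedding $W^{1,p}\subset C^0$ on each square and sum. After integrating the bound for $g$ over $\sigma$, this proves the two estimates for $s=a$.

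For general $s$ we use the flow property:
\[
D\varphi_{s,t}\circ\varphi_{a,s}=D\varphi_{a,t}(D\varphi_{a,s})^{-1},
\qquad g_{s,t}\circ\varphi_{a,s}=g_{a,t}-g_{a,s}.
\]
With $m=\sup_t\|D\varphi_{a,t}-\Id\|$, the first identity yields $\|D\varphi_{s,t}-\Id\|\le2m(1+m)$. The estimates follow from those for $s=a$ with exponents $p$ and $2p$.
\end{proof}

By \eqref{ass}, and because $\zeta$ is even, the pair $(\psi^N,\psi^{N+1})$ satisfies \eqref{hyp} with $K'=CK$ and $\mu=CK\delta^\alpha$. Denote the associated quantity $G$ by $G^N$. For an interval $I\subset[0,T]$ let
\[
m_N(I)=\sup\ \max\Big\{\|D\varphi^N_{s,t}-\Id\|,\ \|D\varphi^{N+1}_{s,t}-\Id\|,\ h_N^{-1}G^N_{s,t}\Big\},
\]
where the supremum runs over $s\le t$ in $I$ with $t-s\le h_N$. We call $I$ \emph{$n$-regular} if $m_N(I)\le2^{-N\beta}$ for all $N\ge n$. This event depends only on the increments of the noise in $I$.

Every admissible pair $(s,t)$ lies in one of at most $T4^N+1$ intervals of length at most $2h_N$. So Lemma \ref{lem:flow} and Chebyshev's inequality give
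\[
\Prob\big[m_N(I)>2^{-N\beta}\big]\le C\,2^{4N-(\alpha-\beta)pN}.
\]
Since $p$ is arbitrary, we obtain for every $q$
\begin{equation}\label{tail}
\Prob[I\text{ is not $n$-regular}]\le C_q2^{-qn}.
\end{equation}

Put $C_\beta=11/(1-2^{-\beta})$. We fix $n_0=n_0(\beta)\ge1$ so large that $8C_\beta^24^{-n_0\beta}<1$ and
\begin{equation}\label{n0}
\prod_{j\ge n_0}(1+2^{-j\beta})^4\big(1-8C_\beta^24^{-j\beta}\big)^{-1}\le2 .
\end{equation}
Let $N_0$ be the least $n\ge n_0$ for which $[0,T]$ is $n$-regular. By \eqref{tail} it has the tails stated in Theorem \ref{thm:ex}.

\begin{proposition}\label{prop:sew}
Let $I$ be $n$-regular, $n\ge n_0$. For all $j\ge n$, all $s\le t$ in $I$ and all $\Gamma\in\overline\Cu$,
\begin{equation}\label{cauchy}
d\big(U^{j+1}_{s,t}\Gamma,U^j_{s,t}\Gamma\big)\le3\cdot2^{-j\beta}(t-s+2h_j).
\end{equation}
If in addition $t-s\le h_j$ and $N\ge j$, then
\begin{equation}\label{local}
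d\big(U^N_{s,t}\Gamma,\Phi^j_{s,t}\Gamma\big)\le C_\beta2^{-j\beta}h_j .
\end{equation}
\end{proposition}

\begin{proof}
All maps involved are nonexpanding. Hence it suffices to treat $\Gamma\in\Cu$, and errors made in successive steps add up.

Let $a\le u\le b$ in $I$ with $b-a\le h_j$, and let $i\in\{j,j+1\}$. We have $\Phi^i_{u,b}\Phi^i_{a,u}=\varphi^i_{u,b}S_{b-u}\varphi^i_{a,u}S_{u-a}$. Exchanging the two middle factors by \eqref{comm} gives
\begin{equation}\label{merge}
d\big(\Phi^i_{u,b}\Phi^i_{a,u}\Gamma,\Phi^i_{a,b}\Gamma\big)\le2\cdot2^{-j\beta}(b-u).
\end{equation}
Now let $[a,b]$ be one of the pieces that define $U^j_{s,t}$. We merge the steps of $U^{j+1}_{a,b}$ from left to right with \eqref{merge}. This turns $U^{j+1}_{a,b}$ into $\Phi^{j+1}_{a,b}$ at a total cost of at most $2\cdot2^{-j\beta}h_j$. Replacing $\varphi^{j+1}_{a,b}$ by $\varphi^j_{a,b}$ costs at most $G^j_{a,b}\le2^{-j\beta}h_j$. There are at most $(t-s)/h_j+2$ pieces, which proves \eqref{cauchy}.

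If $t-s\le h_j$, then $U^j_{s,t}$ has at most two pieces. By \eqref{merge} it lies within $2\cdot2^{-j\beta}h_j$ of $\Phi^j_{s,t}$. By \eqref{cauchy}, passing from level $i\ge j$ to level $i+1$ costs at most $9\cdot2^{-i\beta}h_j$. Summing over $i$ gives \eqref{local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Apply Proposition \ref{prop:sew} with $I=[0,T]$ and $n=N_0$. By \eqref{cauchy}, $U^N_{s,t}\Gamma$ converges uniformly in $s,t,\Gamma$ to a limit $U_{s,t}\Gamma$, with the rate \eqref{rate}. The limit maps are nonexpanding and depend only on the increments in $[s,t]$. By \eqref{merge}, $U^N_{u,t}U^N_{s,u}$ and $U^N_{s,t}$ differ by at most $2\cdot2^{-N\beta}h_N$, which gives the flow property. Letting $N\to\infty$ in \eqref{local} shows that $U_{0,t}\Omega$ is a solution.

If $\Gamma$ is any solution, adding up the errors in Definition \ref{def:sol} over the steps of the scheme gives
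\[
d(\Gamma_t,U^N_{0,t}\Gamma_0)\le(T/h_N+1)\,o(h_N)\to0 .
\]
This proves uniqueness, on $[0,T]$ and equally on any shorter interval $[0,T']$.

Next, the regularizations of $\psi$ by two different mollifiers satisfy \eqref{hyp} with $\mu=C\delta^\alpha$. The argument leading to \eqref{tail} shows that almost surely the corresponding $G_{s,t}$ is $o(h_N)$, uniformly for $t-s\le h_N$. So Definition \ref{def:sol} does not depend on the mollifier.

Finally let $\psi$ be smooth. Then the pair $(\psi^N,\psi)$ also satisfies \eqref{hyp}, with some $K'$ and $\mu=C\delta^\alpha$. As before, $\varphi^N_{s,t}$ may be replaced by $\varphi_{s,t}$ in Definition \ref{def:sol}. Let $D_t$ be the domains of a classical solution. For fixed $s$, the family $E_r=\varphi_{s,r}^{-1}D_r$, $r\ge s$, satisfies the hypothesis of Lemma \ref{lem:comm}, where $k$ is the angle by which $D\varphi_{s,r}$ turns the tangent of $\partial E_r$. For $t-s\le h_N$ and large $N$ we conclude
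\[
d(D_t,\varphi_{s,t}S_{t-s}D_s)\le2(t-s)\sup_{s\le r\le t}\|D\varphi_{s,r}-\Id\|=o(h_N).
\]
Thus $D_t$ is a solution, and uniqueness applies.
\end{proof}

\section{Length bounds}\label{sec:len}

Estimating each step of the scheme by \eqref{distort} would bound the length only by $\exp(C2^{N(2-\beta)})L(\Omega)$. We use Proposition \ref{prop:key} instead, to pass from one scale to the next.

An interval of the form $[kh_n,(k+1)h_n]\subset[0,T]$ with $n\ge n_0$ is called a \emph{block of generation $n$}. It is \emph{good} if it is $n$-regular, and \emph{bad} otherwise.

\begin{proposition}\label{prop:block}
Let $I=[a,b]$ be a good block of generation $n$, and let $\En=L$ or $\En=\lambda$. Then
\[
\En(U^N_{a,t}\Omega)\le2\,\En(\Omega)\qquad\text{for all }N\ge n,\ t\in I,\ \Omega\in\Cu .
\]
\end{proposition}

\begin{proof}
Write $D_t=U^N_{a,t}\Omega$, and let $I_N=I\cap h_N\Z$. For $s\in I_N$ and $t\ge s$ we have $D_t=U^N_{s,t}D_s$. Put $M_n=\En(\Omega)$ and
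\[
M_j=\max\Big\{\En(\Omega),\ \max_{t\in I_N}\En(S_{h_j}D_t)\Big\}\qquad\text{for }n<j\le N .
\]
Let $n\le j<N$ and $t\in I_N$, and set $s=\max\{a,t-h_j\}\in I_N$. By \eqref{local},
\[
d\big(D_t,\varphi^j_{s,t}S_{t-s}D_s\big)\le4C_\beta2^{-j\beta}h_{j+1}.
\]
Proposition \ref{prop:key} with $h=h_{j+1}$, followed by \eqref{distort}, gives
\[
\En(S_{h_{j+1}}D_t)\le\big(1-8C_\beta^24^{-j\beta}\big)^{-1}(1+2^{-j\beta})^2\,\En(S_{t-s}D_s).
\]
The last factor is at most $M_j$. Indeed, either $s=a$, and then it is at most $\En(\Omega)$, or $j>n$ and $t-s=h_j$. Hence
\[
M_{j+1}\le\big(1-8C_\beta^24^{-j\beta}\big)^{-1}(1+2^{-j\beta})^2M_j .
\]

It remains to remove the smoothing on the finest scale. If $u\in I_N$ and $u>a$, then $D_u=\varphi^N_{u-h_N,u}S_{h_N}D_{u-h_N}$. So $\En(D_u)\le(1+2^{-N\beta})^2M_N$ for all $u\in I_N$. Any $D_t$ arises from such a $D_u$ by one further application of $\Phi^N$, which costs another factor $(1+2^{-N\beta})^2$. The claim now follows from \eqref{n0}.
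\end{proof}

Blocks contained in a good block are good, and all blocks of generation $N_0$ are good. Therefore the maximal good blocks tile $[0,T]$ and have generation at most $N_0$. Let $Z$ be their number and put $\Lambda=2^Z$. Proposition \ref{prop:block} yields
\begin{equation}\label{unif}
\sup_{N\ge N_0}\ \sup_{t\le T}\ \En(\Omega^N_t)\le\Lambda\,\En(\Omega)\qquad\text{for }\En=L\text{ and }\En=\lambda .
\end{equation}

\begin{lemma}\label{lem:mom}
For every $p<\infty$ we have $\Ex\Lambda^p\le C_p$.
\end{lemma}

\begin{proof}
Each bad block splits into four blocks of the next generation. Hence $Z=T4^{n_0}+3Z'$, where $Z'$ is the number of bad blocks, which is almost surely finite.

Call a bad block \emph{minimal} if it contains no smaller bad block. Minimal bad blocks do not overlap, and every bad block contains one. A block $J$ of generation $n(J)\ge1$ lies in at most $n(J)$ blocks, including itself. Thus $Z'\le\sum_{J\text{ minimal}}n(J)$.

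Non-overlapping blocks are bad independently of each other. For $z\ge1$ we sum over all finite families $\mathcal J$ of non-overlapping blocks, and use \eqref{tail}:
\begin{align*}
\Ex z^{Z'}&\le\sum_{\mathcal J}\prod_{J\in\mathcal J}z^{n(J)}\Prob[J\text{ bad}]
\le\prod_J\Big(1+z^{n(J)}\Prob[J\text{ bad}]\Big)\\
&\le\exp\Big(\sum_nT4^nz^nC_q2^{-qn}\Big).
\end{align*}
The right-hand side is finite once $2^q>4z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{rate} and \eqref{unif}, $\Gamma_t$ is the limit of a sequence with bounded lengths, so it has a phase $\Omega_t$. The rate in (1) follows from \eqref{L1}. The processes $\one_{\Omega^N_t}$ are adapted and continuous in $L^1$, and so is their uniform limit.

Let $t<|\Omega|/2\pi$. The curves $\partial\Omega^N_t$ have bounded length. They stay in a bounded set, because $\Omega^N_t$ converges in $L^1$ to a set of positive area. So a subsequence of their constant speed parametrizations converges uniformly to a closed Lipschitz curve. The winding numbers converge outside its image, which is a null set. This proves (1).

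Statement (2) follows from \eqref{unif}, Lemma \ref{lem:mom} and the lower semicontinuity of the perimeter. Statement (3) holds for the scheme and passes to the limit.

For (4) let $\vartheta=\|\psi-\tilde\psi\|$. We may assume $0<\vartheta\le1$. Choose $N$ such that $\delta=2^{-N}$ satisfies $\delta\le\vartheta^{1/3}<2\delta$. The pair $(\psi^N,\tilde\psi^N)$ satisfies \eqref{hyp} with $\mu=C\vartheta/\delta$. Adding the errors over the $T\delta^{-2}$ steps of the two schemes gives
\[
\sup_{t\le T}d(\Omega^N_t,\tilde\Omega^N_t)\le W:=\sum_k\ \sup_{kh_N\le t\le(k+1)h_N}G_{kh_N,t}.
\]
By Lemma \ref{lem:flow} with $p=3$ we have $\Ex W\le C\mu\delta^{-1}\le C\vartheta^{1/3}$. On the event that $N_0\le N$ and $\tilde N_0\le N$, statement (1), \eqref{L1} and \eqref{unif} give
\[
\sup_{t\le T}|\Omega_t\triangle\tilde\Omega_t|\le C(\Lambda+\tilde\Lambda)L(\Omega)\big(\delta^{\beta/2}+W^{1/2}\big).
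\]
The complementary event has probability at most $C\delta$, and there the left-hand side is at most $2|\Omega|$. Taking expectations and using the Cauchy--Schwarz inequality proves (4).
\end{proof}

\section{Sharp interface limit}\label{sec:ac}

We compare \eqref{kick} with the scheme by the barriers of Evans, Soner and Souganidis \cite{ESS}. These need no curvature bounds, which is essential here. For a set $A$ write $A^r=\{x:\dist(x,A)\le r\}$.

\begin{lemma}\label{lem:bar}
There is $\eps_0>0$ with the following property. Let $\eps<\eps_0$, $D\in\Cu$ and $r>3\sqrt\eps$. Let $A_t=S_tD$ for all $t$, or $A_t=\R^2\setminus S_tD$ for all $t$. If $u_0:\R^2\to[-1,1]$ is continuous and $u_0\ge1-\eps^2$ on $A_0^r$, then
\[
\mathcal A^\eps_tu_0\ge1-\eps^2\quad\text{on }A_t^{r-3\sqrt\eps}\qquad\text{for }0\le t\le1 .
\]
\end{lemma}

\begin{proof}
The profile $q(z)=\tanh(z/\sqrt2)$ satisfies $q''=F'(q)$ and $\sqrt2\,q'=1-q^2$. For small $\eps$,
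\[
5q'+\eps^{-2}\big(F'(q)-F'(q-\eps^2)\big)\ge3(1-q^2)+3q^2-1-3\eps^2\ge1 .
\]
Cutting off $q$ gives a smooth function $\bar q$ with $\bar q(z)=\pm1$ for $\pm z\ge\eps^{-1/2}$, with $\bar q'>0$ in between, and with $\|\bar q-q\|_{C^2}\le\eps^3$. For small $\eps$ it satisfies
\begin{equation}\label{prof}
-5\eps^2\bar q'-\bar q''+F'(\bar q-\eps^2)\le0 .
\end{equation}

Consider first times before the extinction of $D$, and let $R(t,x)=\dist(x,A_t)$. On $\{R>0\}$ we have $R_t\ge\Delta R$ in the viscosity sense \cite[Theorem 2.2]{ESS}. Any test function touching $R$ from below there has spatial gradient of length one. Set
\[
\underline u=\bar q\Big(\frac{r-\sqrt\eps-5\eps t-R}{\eps}\Big)-\eps^2 .
\]
Where $\bar q'>0$ we have $R>0$, and in the viscosity sense
\[
\underline u_t-\Delta\underline u+\eps^{-2}F'(\underline u)\le\eps^{-2}\big(-5\eps^2\bar q'-\bar q''+F'(\bar q-\eps^2)\big)\le0
\]
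by \eqref{prof}. At all other points $\underline u$ agrees to infinite order with one of the constants $\pm1-\eps^2$, and these are subsolutions. So $\underline u$ is a subsolution.

At $t=0$ we have $\underline u\le1-\eps^2$ everywhere and $\underline u<-1$ where $R\ge r$. Hence $\underline u(0)\le u_0$, and the comparison principle gives $\underline u\le\mathcal A^\eps_tu_0$. Since $\underline u=1-\eps^2$ where $R\le r-3\sqrt\eps$, the claim follows up to the extinction time.

After extinction there is nothing to prove in the first case. In the second case, $A_t^{r-3\sqrt\eps}=\R^2$ shortly before extinction, because $|S_tD|\to0$. The bound then persists, as the constant $1-\eps^2$ is a subsolution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ac}]
Fix a sample with $N_0<\infty$, and choose $\Omega^-\Subset\Omega\Subset\Omega^+$ in $\Cu$. There is $r_0>0$ such that, for small $\eps$, $u_\eps(0)\ge1-\eps^2$ within distance $r_0$ of $\Omega^-$, and $u_\eps(0)\le-1+\eps^2$ within distance $r_0$ of $\R^2\setminus\Omega^+$.

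We propagate these two statements along the schemes $U^N_{0,t}\Omega^\pm$, applying Lemma \ref{lem:bar} to $u_\eps$ and to $-u_\eps$. In each step the Allen--Cahn evolution reduces the margin by $3\sqrt\eps$. For $N\ge N_0$, the diffeomorphism then divides it by at most $1+2^{-N\beta}$. There are $T4^N=O(|\log\eps|)$ steps, so the margin never falls below
\[
r_0\exp\big(-T4^N2^{-N\beta}\big)-3T4^N\sqrt\eps\ \ge\ r_0\,\eps^{o(1)}-O\big(\sqrt\eps\,|\log\eps|\big).
\]
For small $\eps$ this exceeds $3\sqrt\eps$, so Lemma \ref{lem:bar} applies in every step. For all $t\le T$ we conclude that $u_\eps(t)\ge1-\eps^2$ on $U^N_{0,t}\Omega^-$, and $u_\eps(t)\le-1+\eps^2$ outside $U^N_{0,t}\Omega^+$.

The domain $\Omega^N_t$ lies between these two domains. By the area law, the region between them has area at most $|\Omega^+\setminus\Omega^-|$. Hence, for every disc $B$,
\[
\sup_{t\le T}\|u_\eps(t)-(2\one_{\Omega_t}-1)\|_{L^1(B)}
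\le\eps^2|B|+2|\Omega^+\setminus\Omega^-|+2\sup_{t\le T}|\Omega^N_t\triangle\Omega_t| .
\]
The last term tends to zero by Theorem \ref{thm:main}, and $|\Omega^+\setminus\Omega^-|$ can be made arbitrarily small.
\end{proof}

\begin{remark}
The logarithmic restriction on $N(\eps)$ comes from the crude bound on how fast two nested curves can approach each other. The sharp interface limit of \eqref{sac} with the unmollified Kraichnan field would require a bound on this rate that is uniform in $N$, as well as an analysis of the noise inside the transition layer. We leave this open.
\end{remark}

\end{document}
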